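\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\noindent{\it Proof of claim.}}{\hfill$\diamond$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\FV}{\operatorname{FV}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\dist}{\operatorname{dist}}

\title{The integrality gap of the flat norm in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

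\begin{document}
\maketitle

\begin{abstract}
The flat norm of an integral current can be computed with integer or with real multiplicities. On a simplicial complex the first choice gives an integer program and the second its linear relaxation. The two values were recently shown to agree up to a factor depending on the dimension $d$ of the current and the dimension $n$ of the ambient space. We show that for every fixed $d\ge 2$ this factor grows faster than every power of $\log n$: it is at least $\exp((\log (n-d))^{\alpha})$ for an absolute constant $\alpha>0$, once $n-d$ is large. Half-integer multiplicities already produce this gap, so the same lower bound holds for the constant in R.~Young's theorem comparing the filling volumes of a cycle and of its double. The examples are finite quotients of a right-angled Coxeter complex, placed in Euclidean space by means of Reed--Muller codes. Their fillings are bounded below using a randomized simplicial deformation whose cost does not depend on $n$.
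\end{abstract}

\section{Introduction}

Currents model oriented surfaces with multiplicity, and the flat norm measures a current by splitting it into a boundary and a remainder of least total mass. Ibrahim's dissertation \cite{Ib}, building on \cite{IKV1,IKV2}, turns this into a computation. On a simplicial complex the flat norm of an integral chain is the value of an integer linear program, which is NP-hard in general. Its linear relaxation can be solved efficiently, and is exact when the complex has no relative torsion \cite{DHK}.

In higher codimension the relaxation is not exact, and one wants to know how much it loses. By a recent theorem \cite{GMRT}, in Euclidean space the loss is bounded by a constant depending only on $d$ and $n$. Data sets often consist of low dimensional objects in a space of very high dimension, so the dependence on $n$ matters. Is the loss bounded independently of $n$, or at least by a power of $\log n$? We show that for surfaces, and for currents of every higher dimension, it is not.

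\subsection{Definitions}

All currents have compact support, and we follow Federer \cite{Fe} for their basic properties. The flat norm with scale $\lambda>0$ \cite{MV} of a $d$-current $T$ is
\[
\F_\lambda(T)=\inf\{\mass(X)+\lambda\mass(S)\mid T=X+\partial S\}.
\]
For integral $T$, we write $\F^{\Z}_\lambda(T)$ for the same infimum with $X$ and $S$ integral. The \emph{filling volume} $\FV(T)$ of an integral cycle is the least mass of an integral current with boundary $T$. The constants $c,C>0$, and those implied by $O(\cdot)$, are absolute.

\subsection{Contributions}

\begin{theorem}\label{thm:main}
There are absolute constants $\alpha>0$ and $n_0$ with the following property. If $d\ge2$ and $n-d\ge n_0$, then there are an integral polyhedral $d$-cycle $T\ne0$ and an integral polyhedral $(d+1)$-chain $U$ in $\R^n$ such that
\[
\partial U=2T\qquad\text{and}\qquad \FV(T)\ge \exp\big((\log(n-d))^\alpha\big)\,\mass(U).
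\]
\end{theorem}

Thus a $2$-cycle in $\R^n$ can be harder to fill than its own double, by a factor that exceeds every power of $\log n$.

\begin{corollary}\label{cor:flat}
For each $\lambda>0$ the chains in Theorem~\ref{thm:main} can be rescaled so that
\[
\F^{\Z}_\lambda(T)\ge 2\exp\big((\log(n-d))^\alpha\big)\,\F_\lambda(T).
\]
The same factor separates the integer program for the multiscale simplicial flat norm of $T$ from its linear relaxation, on every simplicial complex in $\R^n$ that carries $U$ as a chain. In particular, refining the complex does not remove the gap.
\end{corollary}

\subsection{Work on Related Problems}

L.~C.~Young \cite{LCY} found a curve in $\R^4$ with $\FV(2T)<2\FV(T)$, and Morgan \cite{Mo} and White \cite{Wh} gave examples for other multiples. Such examples yield integral currents with no integral optimal flat norm decomposition \cite{IKV2}. In the other direction, R.~Young \cite{RY} proved that $\FV(T)\le C(\nu,d,n)\FV(\nu T)$ for each positive integer $\nu$. Gennaioli, Marinucci, Rindler and Turnbull \cite{GMRT} then proved that integral and real filling volumes, and integral and real flat norms, agree up to a factor $C(d,n)$. Theorem~\ref{thm:main} bounds $C(2,d,n)$ and $C(d,n)$ from below. We know of no published lower bound for either that tends to infinity with $n$.

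Several ideas in the proof come from elsewhere. Avramidi, Okun and Schreve \cite{AOS} used right-angled groups built on a projective plane to produce torsion in finite covers. Arzhantseva, Guentner and \v{S}pakula \cite{AGS} embedded graphs of large girth in Hilbert space by recording modulo $2$ the edges that a path has crossed. Asking whether anything has been recorded far from the current position is adapted from the work of Cornulier, Stalder and Valette on wreath products \cite{CSV}. Compressing a cube to a quotient by a Reed--Muller code is the idea of the short code \cite{Short}; see also \cite{GVZ}. Our cocycles are in the spirit of the median class \cite{CFI}. Our deformation is a variant of Gromov's smoothing \cite{Gr}, rounded by exponential clocks as in \cite{BNS}.

\subsection{Overview}

Let $K$ be large. We build a $3$-dimensional cube complex on a vertex set $\Omega$, in which the link of every vertex is a projective plane. The chain $U$ is the sum of its cubes and $T=\frac12\partial U$. Section~\ref{sec:config} maps the complex to $\R^n$ with edges of length $O(K^{-1/2})$, so that $\mass(U)=O(|\Omega|K^{-3/2})$, while keeping distant parts of the complex a unit distance apart. The dimension $n$ is quasi-polynomial in $K$.

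Section~\ref{sec:cycle} shows that any cycle on $\Omega$ homologous to $T$ at unit scale needs $|\Omega|/7$ triangles. Section~\ref{sec:results} slices a least filling of $T$ and deforms the slices onto $\Omega$. On average this produces $O(K\log K)$ triangles per unit area. Hence $\FV(T)\ge c|\Omega|/(K\log K)$, and the gap is at least $c\sqrt K/\log K$.

\section{Preliminaries}

Throughout, $r$ is a sufficiently large integer, $K=2^r$ and $\Lambda=K^r$. Thus $\Lambda$ exceeds every quantity of the form $K^{O(1)}$.

\subsection{Polynomials over $\Z_2$}

For a finite dimensional vector space $E$ over $\Z_2$, let $\cP_m(E)$ be the space of polynomial functions $E\to\Z_2$ of degree at most $m$. Evaluation at $x$ is a functional $[x]\in\cP_m(E)^*$.

\begin{lemma}\label{lem:sep}
If $x\in Y\subset E$ and $|Y|\le 2^m$, then some $u\in\cP_m(E)$ \emph{isolates} $x$ in $Y$: it equals $1$ at $x$ and $0$ on the rest of $Y$. Hence a set of at most $2^m$ points whose evaluations sum to zero on $\cP_m(E)$ is empty.
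\end{lemma}
\begin{proof}
By averaging, some affine function equal to $1$ at $x$ vanishes on at least half of the other points. Repeat with the points that remain, and multiply the $m$ functions obtained.
\end{proof}

A \emph{hash} on $E$ is a product $h$ of $r$ independent, uniformly random affine functions. Its values are pairwise independent, and each equals $1$ with probability $1/K$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Pr[h\text{ vanishes on }Y]\le K/|Y|.
\end{equation}

We use the following theorem of Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman.

\begin{theorem}[{\cite[Theorem 1]{BKSSZ}}]\label{thm:rm}
There is an absolute constant $\epsilon_1>0$ with the following property. Let $0\le e<j$, and suppose that $\varphi:\Z_2^j\to\Z_2$ differs from the nearest polynomial of degree at most $e$ on a fraction $\eta$ of all points. Then the sum of $\varphi$ over a uniformly random affine subspace of dimension $e+1$ is nonzero with probability at least $\min\{2^e\eta,\epsilon_1\}$.
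\end{theorem}

Fix $\delta=\min\{\epsilon_1/4,1/16\}$. We call an event \emph{likely} if its probability is at least $1-\delta$.

\begin{lemma}[Sparse recovery]\label{lem:sparse}
Let $\dim E\ge r+2$ and $m\ge r+3$. Let $W\subset E$ be an affine subspace, possibly empty, and let $y\in\cP_m(E)^*$. Suppose it is likely that $y(\nu h u)=0$ for all $u\in\cP_{m-r-1}(E)$ and all affine $\nu$ vanishing on $W$. Then there is $Y\subset E\setminus W$ with $|Y|\le K$ such that $y$ agrees with $\sum_{x\in Y}[x]$ on all polynomials in $\cP_m(E)$ that vanish on $W$.
\end{lemma}
\begin{proof}
The letter $\nu$ always denotes an affine function vanishing on $W$. By a change of coordinates, the polynomials of degree at most $k\ge1$ vanishing on $W$ are spanned by products $\nu\ell_1\cdots\ell_{k-1}$ with the $\ell_i$ affine. Let $\mathcal I$ be this space for $k=m-r-1$.

Fix $u\in\mathcal I$ and choose $\varphi:E\to\Z_2$ with $y(uv)=\sum_x\varphi(x)v(x)$ for $v\in\cP_{r+1}(E)$. It is likely that $y(uh\ell)=0$ for all affine $\ell$. Put $j=\dim E$ and $e=j-r-2$. For uniformly random $\ell$, the $r+1$ factors of $h\ell$ have independent linear parts with probability at least $1/2$. Given this, $h\ell$ is the indicator of a uniformly random affine subspace of dimension $e+1$. So the probability in Theorem~\ref{thm:rm} is at most $2\delta<\epsilon_1$, and $\varphi$ differs from a polynomial of degree at most $e$ on a set $Y_u$ with $|Y_u|\le 2\delta\,2^{j-e}\le K/2$. Polynomials of degree less than $j$ sum to zero over $E$, so
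\[
y(uv)=\sum_{x\in Y_u}v(x)\qquad(v\in\cP_{r+1}(E)).
\]
By Lemma~\ref{lem:sep}, $Y_{u+u'}$ is the symmetric difference of $Y_u$ and $Y_{u'}$. The same lemma in degree $r$ gives $Y_{u\ell}=Y_u\cap\{\ell=1\}$ whenever $\ell$ is affine and $u,u\ell\in\mathcal I$.

Let $Y=\bigcup_\nu Y_\nu$. By linearity each point of $Y$ lies in half of the sets $Y_\nu$, so $|Y|\le K$. Since $\nu^2=\nu$, we have $Y_\nu\subset\{\nu=1\}$, so $Y$ misses $W$. The identity $Y_\nu\cap\{\nu'=1\}=Y_{\nu\nu'}=Y_{\nu'}\cap\{\nu=1\}$ then gives $Y_\nu=Y\cap\{\nu=1\}$. Multiplying by one affine factor at a time, we get $Y_u=Y\cap\{u=1\}$ for all $u\in\mathcal I$. The products $uv$ span the polynomials in the statement.
\end{proof}

\subsection{A Coxeter Group}

Fix a triangulation of the projective plane. Let $\cS$ be its set of nonempty faces, ordered by inclusion, and let $L$ be its barycentric subdivision. Thus $L$ is a flag complex with vertex set $\cS$. We take the triangulation so fine that every closed edge path of length at most $10$ in $L$ is contractible. Constants depending on this one choice count as absolute. Let
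\[
\Gamma=\langle\, s\in\cS\mid s^2=1,\ st=ts\text{ whenever }s<t\,\rangle .
\]
Write $|\gamma|$ for word length. For $J\subset\cS$, the subgroup $\Gamma_J$ generated by $J$ has the corresponding presentation and the same word length. We call $J$ a \emph{lower set} if $t<s\in J$ implies $t\in J$.

The Cayley graph of $\Gamma$ is the $1$-skeleton of a CAT(0) cube complex with all vertex links equal to $L$ \cite{Da}, and so is a median graph \cite{Ch}. For $x\ne g$ in $\Gamma$, put
\[
\dir_g(x)=\{s\in\cS\mid gs\text{ is closer to }x\text{ than }g\text{ is}\}.
\]
Equivalently, $s\in\dir_g(x)$ when $x$ lies in the half-space that contains $gs$ but not $g$. We use these standard facts.
\begin{itemize}
\item[(G1)] The set $\dir_g(x)$ is a nonempty simplex of $L$.
\item[(G2)] We have $\dir_g(x)\cap\dir_g(y)=\emptyset$ exactly when $g$ lies on a geodesic from $x$ to $y$. For any three points there is exactly one point, their median, that lies on a geodesic between each pair.
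\item[(G3)] If a half-space or a cube does not contain $g$, then the sets $\dir_g(x)$ over its vertices $x$ have a common element. (Geodesics from $g$ to all these vertices can be routed through the nearest one.)
\end{itemize}

\section{A Configuration in Euclidean Space}\label{sec:config}

\begin{theorem}\label{thm:config}
There are a nonempty finite set $\Omega$ with a right action of $\Gamma$, a map $f:\Omega\to\R^n$ with $n\le 2^{r^{O(1)}}$, and a set $\Delta\subset\Gamma$ of at most $K^{O(K)}$ elements, each of length at most $K^{O(1)}$, such that:
\begin{enumerate}
\item[(a)] no nontrivial element of length at most $\Lambda$ fixes a point of $\Omega$;
\item[(b)] $|f(ps)-f(p)|\le CK^{-1/2}$ for $p\in\Omega$ and $s\in\cS$;
\item[(c)] if $|f(p)-f(q)|\le3$, then $q\in p\Delta$.
\end{enumerate}
\end{theorem}

We construct $\Omega$ by adding the generators one at a time. To keep track of its size, call a vector space over $\Z_2$ \emph{tame} if its dimension is at most $2^{r^{O(1)}}$. A map between tame spaces is \emph{tame} if its coordinates are polynomials of degree $r^{O(1)}$. A subset is \emph{tame} if it is the common zero set of such polynomials. These bounds are always uniform over the families considered. Compositions of boundedly many tame maps are tame. If $E$ is tame and $m=r^{O(1)}$, then $\cP_m(E)^*$ and the map $x\mapsto[x]$ are tame.

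\subsection{Recording and Testing Paths}

Let $A$ be a tame space, whose elements we call \emph{letters}. Let $G$ be the free product of groups $\langle x_a\rangle$ of order two, one for each $a\in A$. A \emph{$G$-space} is a tame space $B$ with a right action of $G$ such that $(b,a)\mapsto bx_a$ is tame and no nonempty reduced word of length at most $\Lambda$ fixes a point. Joining $b$ to each $bx_a$ makes $B$ a graph of girth greater than $\Lambda$.

A \emph{flag} is a pair $(b,a)\in B\times A$. The edges of the graph are the orbits of the involution $\sigma(b,a)=(bx_a,a)$ on flags. For $m=r^{O(1)}$, the \emph{recording cover} of $B$ is the $G$-space
\[
B\times\cP_m(B\times A)^*,\qquad (b,z)x_a=\big(bx_a,\ z+[b,a]+[bx_a,a]\big).
\]
Walking along a path adds the evaluations at all its flags to $z$.

We will sometimes need to forget the edges with certain letters. Let $W\subset A$ be obtained by prescribing some coordinates, and let $P_W$ be the map on flags that overwrites those coordinates with the prescribed values. Put $z^W(u)=z(u+u\circ P_W)$. We also allow $W=\emptyset$, with $z^\emptyset=z$. In both cases $z^W$ depends only on the values of $z$ on polynomials vanishing on $B\times W$, and agrees with $z$ on those polynomials. Hence
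\begin{equation}\label{eq:forget}
[b,a]^W=0\ \text{ for }a\in W,\qquad (z^W)^{W'}=z^{W'}\ \text{ for }W\subset W'.
\end{equation}

A \emph{test} is specified by three things:
\begin{itemize}
\item a set $W$ as above;
\item a tame map $\iota:B\to B$ with $\iota(bx_a)=\iota(b)$ for $a\in W$;
\item a random tame set $R$ of flags, contained in the zero set of a hash $h$.
\end{itemize}
For $\varphi\in\cP_{r+1}(B)$ put $\varphi_\iota(b,a)=\varphi(\iota b)\big(1+\varphi(\iota(bx_a))\big)$. This function vanishes on $B\times W$, and
\begin{equation}\label{eq:phi}
\varphi_\iota(b,a)+\varphi_\iota(bx_a,a)=\varphi(\iota b)+\varphi(\iota(bx_a)).
\end{equation}
We say that $(b',z')$ \emph{passes the test at} $(b,z)$ if $y=z+z'$ satisfies the following for every affine $\nu$ vanishing on $B\times W$.
\begin{itemize}
\item[(T1)] $y(\nu u)=0$ for all $u\in\cP_{m-1}(B\times A)$ vanishing on $R$.
\item[(T2)] $y(\nu u+(\nu u)\circ\sigma)=0$ for all $u\in\cP_{r+1}(B\times A)$.
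\item[(T3)] $y(\varphi_\iota)=\varphi(\iota b)+\varphi(b')$ for all $\varphi\in\cP_{r+1}(B)$.
\end{itemize}
We always choose $m=r^{O(1)}$ to be at least the degree of the polynomials in (T2) and (T3), and to exceed the degree of the equations of $R$ by at least $r+3$. Our spaces $B$ all have dimension at least $r+2$.

\begin{lemma}\label{lem:test}
Fix a test and a point $(b,z)$ of the recording cover.
\begin{enumerate}
\item[(i)] The pair $(\iota b,z^W)$ passes.
\item[(ii)] If both $(b,a)$ and $(bx_a,a)$ lie in $R$, then the same pairs pass at $(b,z)$ and at $(b,z)x_a$.
\item[(iii)] Suppose $(b',z')$ is likely to pass. Then there is a $\sigma$-invariant set $Y$ of at most $K$ flags, with letters outside $W$, such that
\[
z^W+z'^W=\sum_{x\in Y}[x]^W,\qquad \sum_{(v,a)\in Y}\langle\iota v\rangle=\langle\iota b\rangle+\langle b'\rangle .
\]
The second equation is between formal sums of points modulo $2$. Moreover $Y\subset R$ whenever $(b',z')$ passes.
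\end{enumerate}
\end{lemma}
\begin{proof}
All polynomials in the test vanish on $B\times W$, which gives (i). In (ii), $y$ changes by $[b,a]+[bx_a,a]$. This affects neither (T1) nor (T2), and by \eqref{eq:phi} both sides of (T3) change equally.

For (iii), multiples of $h$ vanish on $R$. So (T1) and Lemma~\ref{lem:sparse} provide a set $Y$ of at most $K$ flags outside $B\times W$ satisfying the first equation. Let $x\in Y$. Choose $\nu$ with $\nu(x)=1$ and $u\in\cP_{r+1}$ isolating $x$ in $Y\cup\sigma Y$. If $\sigma x\notin Y$, these violate (T2), a condition that is not random. If $x\notin R$, then some equation $u_0$ of $R$ has $u_0(x)=1$, and $y(\nu uu_0)=1$ violates (T1). Finally, (T3) and \eqref{eq:phi} show that the two formal sums agree on $\cP_{r+1}(B)$. They involve at most $K+2$ points, so they are equal by Lemma~\ref{lem:sep}.
\end{proof}

\subsection{Adding a Generator}

The induction has to separate points from distant orbits of the subgroups $\Gamma_J$, and not only from distant points.

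\begin{definition}\label{def:model}
A \emph{model} for a lower set $I\subset\cS$ consists of the following data, where $J,J'$ range over lower subsets of $I$:
\begin{itemize}
\item tame spaces $E_J$, and a right action of $\Gamma_I$ on $\Omega=E_\emptyset$;
\item tame maps $\pi_{JJ'}:E_J\to E_{J'}$ for $J\subset J'$, with $\pi_{JJ}$ the identity, such that the maps $\pi_J=\pi_{\emptyset J}$ satisfy $\pi_{J'}=\pi_{JJ'}\circ\pi_J$;
\item random tame sets $C_J(p)\subset E_J$ for $p\in\Omega$, on one finite probability space;
\item a nonempty family $\cD$ of at most $K^{O(K)}$ subsets of $\Gamma_I$, each consisting of at most $K^{O(1)}$ elements of length at most $K^{O(1)}$.
\end{itemize}
We require, for all $p$ and $J$:
\begin{itemize}
\item[(M1)] $\pi_J(p\gamma)=\pi_J(p)$ if $\gamma\in\Gamma_J$, and the converse holds when $|\gamma|\le\Lambda$.
\item[(M2)] $\pi_J(p)\in C_J(p)$, and $\Pr[C_J(pt)\ne C_J(p)]=O(1/K)$ for $t\in I$.
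\item[(M3)] If $\Theta\subset E_J$ and the event $\Theta\subset C_J(p)$ is likely, then $\Theta\subset\pi_J(pD)$ for some $D\in\cD$.
\end{itemize}
\end{definition}

It matters that (M3) concerns whole sets $\Theta$. This is what keeps $\log|\cD|$ of order $K\log K$ through the induction.

\begin{lemma}\label{lem:model}
Every lower set has a model.
\end{lemma}
\begin{proof}
The empty set has a model with one point. Suppose $I$ has a model and $I'=I\cup\{s\}$ is a lower set, with $s\notin I$. We construct a model for $I'$. At most $|\cS|$ such steps are needed, so the implied constants may grow at each step. Among the generators in $I$, the relations make $s$ commute with exactly those in $H=\{t\mid t<s\}$.

\emph{Letters.} Put
\[
A=\bigoplus_{H\subset J\subset I}E_J,\qquad a(p)=(\pi_J(p))_J,\qquad C_A(p)=\{(\pi_{HJ}(\tau))_J\mid\tau\in C_H(p)\}.
\]
The letter $a(p)$ determines and is determined by $\pi_H(p)$. The sets $C_A(p)$ are tame, and they satisfy (M2) and (M3) with $a(\cdot)$ in place of $\pi_J$.

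For a lower set $J\subset I'$, write $J^\circ=J\setminus\{s\}$. For $\tau\in E_{J^\circ}$ define $W_J(\tau)=\emptyset$ if $s\notin J$. If $s\in J$, then $H\subset J^\circ$, and we define
\[
W_J(\tau)=\{a\in A\mid a_{J'}=\pi_{J^\circ J'}(\tau)\text{ for all lower sets }J'\text{ with }J^\circ\subset J'\subset I\}.
\]
In this case $a(q)\in W_J(\pi_{J^\circ}(p))$ exactly when $\pi_{J^\circ}(q)=\pi_{J^\circ}(p)$.

\emph{Three $G$-spaces.} Embed $A$ linearly in the field $\Bbbk$ with $2^{1+\dim A}$ elements. Let $B_0$ be the set of $2\times2$ matrices over $\Bbbk[\varepsilon]/(\varepsilon^{\Lambda+1})$ congruent to the identity modulo $\varepsilon$. Subtracting the identity makes it a tame space. Put
\[
bx_a=b(1+\varepsilon N_a),\qquad N_a=\begin{pmatrix}1\\a\end{pmatrix}\begin{pmatrix}a&1\end{pmatrix}.
\]
Since $N_a^2=0$, this is an action of $G$, and it is tame. For a reduced word with letters $a_1,\dots,a_k$, where $1\le k\le\Lambda$, the coefficient of $\varepsilon^k$ in the product of the matrices is
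\[
\prod_{i<k}(a_i+a_{i+1})\begin{pmatrix}1\\a_1\end{pmatrix}\begin{pmatrix}a_k&1\end{pmatrix}\ne0.
\]
Elements of $B_0$ are invertible, so $B_0$ is a $G$-space. Let $B_1$ be the recording cover of $B_0$, and $B_2$ that of $B_1$. Their degrees $m$ are chosen in turn to suit the two tests below, and both are at least $r^2+2$.

Define $\iota_W:B_1\to B_1$ by $\iota_W(b_0,z_1)=(0,z_1^W)$ for $W\ne\emptyset$, and let $\iota_\emptyset$ be the identity. For $v\in B_1$ and a reduced word $w$ of length at most $\Lambda$,
\begin{equation}\label{eq:faithful}
\iota_W(vw)=\iota_W(v)\iff\text{all letters of $w$ lie in $W$}.
\end{equation}
This is clear for $W=\emptyset$. Otherwise, one direction is \eqref{eq:forget}. For the other, the path of $w$ in $B_0$ has at most $2\Lambda$ flags, all distinct. If one of them has its letter outside $W$, isolate it by Lemma~\ref{lem:sep} and multiply by an affine function that is $1$ there and $0$ on $B_0\times W$. The resulting polynomial detects a change in $z_1^W$.

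\emph{The new action.} Let $\Omega'=\Omega\times B_2$, with
\[
(p,b)t=(pt,b)\quad(t\in I),\qquad (p,b)s=(p,bx_{a(p)}).
\]
This is an action of $\Gamma_{I'}$, because $a(p)$ is $\Gamma_H$-invariant. Write $b=(b_1,z_2)$ and $b_1=(b_0,z_1)$. Put $E'_J=E_{J^\circ}\times B_2$. For $J\subsetneq J'$ put
\[
\pi'_{JJ'}(\tau,b_1,z_2)=(\tau',\iota_Wb_1,z_2^W),\qquad\text{where }\tau'=\pi_{J^\circ J'^\circ}(\tau),\quad W=W_{J'}(\tau').
\]
These maps are tame. They satisfy $\pi'_{J'}=\pi'_{JJ'}\circ\pi'_J$ by \eqref{eq:forget}, since $W_J(\pi_{J^\circ}(p))\subset W_{J'}(\pi_{J'^\circ}(p))$.

\begin{claim}
Property (M1) holds.
\end{claim}
\begin{subproof}
Invariance of $\pi'_J$ under $J^\circ$ is inherited. If $s\in J$, then $a(p)$ lies in $W=W_J(\pi_{J^\circ}(p))$, and invariance under $s$ follows from \eqref{eq:forget}.

Conversely, let $\gamma=\gamma_0s\gamma_1\cdots s\gamma_k$ be a shortest word, of length at most $\Lambda$, with $\gamma_i\in\Gamma_I$. Then $\gamma_i\notin\Gamma_H$ for $0<i<k$, and
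\[
(p,b)\gamma=(p\gamma_0\cdots\gamma_k,\ bx_{a_1}\cdots x_{a_k}),\qquad a_i=a(p\gamma_0\cdots\gamma_{i-1}).
\]
By (M1) for $H$, consecutive letters $a_i$ differ. Suppose $\pi'_J((p,b)\gamma)=\pi'_J(p,b)$. The first coordinate gives $\gamma_0\cdots\gamma_k\in\Gamma_{J^\circ}$, and \eqref{eq:faithful} gives $a_i\in W_J(\pi_{J^\circ}(p))$ for all $i$. If $s\notin J$, this forces $k=0$. If $s\in J$, it forces every $\gamma_0\cdots\gamma_{i-1}$ into $\Gamma_{J^\circ}$. In both cases $\gamma\in\Gamma_J$.
\end{subproof}

\emph{The new random sets.} Take hashes $h_1$ on $B_0\times A$ and $h_2$ on $B_1\times A$. The first test is on the cover $B_1$ of $B_0$. It has $W=\emptyset$, $\iota$ the identity, and
\[
R_1=\{(v,a)\in B_0\times A\mid h_1(v,a)=0,\ a\in C_A(p)\}.
\]
Let $C^1(p,b_1)\subset B_1$ be the set of points that pass it at $b_1$. This set is tame and contains $b_1$. The second test is on the cover $B_2$ of $B_1$. It uses a set $W$, the affine map $\iota_W$, and
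\[
R_2=\{(v,a)\in B_1\times A\mid h_2(v,a)=0,\ v\in C^1(p,b_1)\}.
\]
Let $C'_J(p,b)$ consist of all $(\tau,b',z')\in E'_J$ such that, with $W=W_J(\tau)$,
\[
\tau\in C_{J^\circ}(p),\qquad z'^W=z',\qquad (b',z')\text{ passes the second test at }b.
\]
This set is tame. Indeed, if $s\notin J$, then $W$ does not depend on $\tau$. If $s\in J$, it is enough to let $\nu$ range over the coordinates of the maps $a_{J'}+\pi_{J^\circ J'}(\tau)$. Every condition of the test is then a polynomial equation of degree $r^{O(1)}$ in $(\tau,b',z')$.

\begin{claim}
Property (M2) holds.
\end{claim}
\begin{subproof}
Lemma~\ref{lem:test}(i) and \eqref{eq:forget} give $\pi'_J(p,b)\in C'_J(p,b)$. The new set depends on $p$ only through $C_{J^\circ}(p)$ and $C_A(p)$, which handles $t\in I$. For the generator $s$, put $a=a(p)\in C_A(p)$. With probability at least $1-4/K$, the hash $h_1$ vanishes at $(b_0,a)$ and $(b_0x_a,a)$, and $h_2$ vanishes at $(b_1,a)$ and $(b_1x_a,a)$. Then Lemma~\ref{lem:test}(ii) gives $C^1(p,b_1x_a)=C^1(p,b_1)$, and this set contains both $b_1$ and $b_1x_a$. So $R_2$ is unchanged and contains both flags. A second use of Lemma~\ref{lem:test}(ii), for each $\tau$, shows that $C'_J$ is unchanged.
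\end{subproof}

\begin{claim}\label{claim:tree}
If $\Theta\subset B_1$ and the event $\Theta\subset C^1(p,b_1)$ is likely, then $\Theta\subset b_1\cT$. Here $\cT$ is a nonempty set of at most $K+1$ reduced words, closed under taking prefixes, and all their letters lie in $a(pD)$ for one $D\in\cD$.
\end{claim}
\begin{subproof}
For each $(b_0',z_1')\in\Theta$, Lemma~\ref{lem:test}(iii) gives a set of at most $K/2$ edges of $B_0$ with boundary $\langle b_0\rangle+\langle b_0'\rangle$. By the girth bound it is a forest, so it is a path from $b_0$ to $b_0'$, possibly empty. If $w$ is the word of this path, the first equation of the lemma says that $(b_0',z_1')=b_1w$. It is likely that all flags of all these paths lie in $R_1$ at once. By \eqref{eq:cheb} there are at most $2K$ such flags, so the union of the paths has at most $K$ edges. By (M3) for $C_A$, their letters lie in one set $a(pD)$. Let $\cT$ consist of the empty word and all prefixes of the words $w$. Distinct members of $\cT$ lead to distinct vertices, so $|\cT|\le K+1$.
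\end{subproof}

\begin{claim}
Property (M3) holds for a suitable family $\cD'$.
\end{claim}
\begin{subproof}
Suppose the event $\Theta\subset C'_J(p,b)$ is likely. By induction, the first coordinates of all points of $\Theta$ lie in $\pi_{J^\circ}(pD_0)$ for one $D_0\in\cD$. For each $\theta=(\tau,b',z')\in\Theta$, let $Y_\theta$ be the set of flags given by Lemma~\ref{lem:test}(iii). It is likely that all the $Y_\theta$ lie in $R_2$ at once. So Claim~\ref{claim:tree} applies to the set of all their vertices, and gives $\cT$ and $D$. By the girth bound, $b_1\cT$ induces a tree in $B_1$. Each $Y_\theta$ is a set of edges of this tree.

Fix $\theta$, put $W=W_J(\tau)$, and contract the edges of the tree with letters in $W$. By \eqref{eq:faithful}, $\iota_W$ is well defined and injective on the vertices of the contracted tree. It sends the boundary of $Y_\theta$ to $\langle\iota_Wb_1\rangle+\langle b'\rangle$. Hence $b'=\iota_W(b_1w)$ for some $w\in\cT$. A $1$-chain in a tree is determined by its boundary, so $Y_\theta$ consists of the edges on the path of $w$ whose letters are outside $W$. Since $z'=z'^W$, the first equation of Lemma~\ref{lem:test}(iii) now gives
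\[
\theta=\pi'_J(p\gamma,bw)\qquad\text{for some }\gamma\in D_0 .
\]

For each letter $a$ used in $\cT$, choose $\gamma_a\in D$ with $a(p\gamma_a)=a$. Replacing each $x_a$ in $w$ by $\gamma_as\gamma_a^{-1}$ gives $\tilde w\in\Gamma_{I'}$ with $(p,b)\tilde w=(p,bw)$. Thus $\Theta\subset\pi'_J((p,b)\widetilde\cT D_0)$, where $\widetilde\cT=\{\tilde w\mid w\in\cT\}$.

Let $\cD'$ consist of all products $\widetilde\cT D_0$ of the following kind: $D,D_0\in\cD$, and $\widetilde\cT$ is built from $\{1\}$ in at most $K$ steps, each of which adjoins an earlier element times $\gamma s\gamma^{-1}$ with $\gamma\in D$. There are $K^{O(1)}$ choices at each step, so $|\cD'|\le|\cD|^2K^{O(K)}=K^{O(K)}$. Each member has at most $K^{O(1)}$ elements, of length at most $K^{O(1)}$.
\end{subproof}

This completes the construction of the model for $I'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
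Take a model for $\cS$ and let $\Delta$ be the union of the members of $\cD$. Part (a) is (M1) for $J=\emptyset$. Assign orthonormal vectors to the subsets of $\Omega$, and let $f_0(p)$ be the random vector assigned to $C_\emptyset(p)$, viewed as a point of a Hilbert space of random vectors. Then
\[
\|f_0(p)-f_0(q)\|^2=2\Pr[C_\emptyset(p)\ne C_\emptyset(q)].
\]
For $q=ps$ this is $O(1/K)$. If it is at most $2\delta$, then the event $q\in C_\emptyset(p)$ is likely, so $q\in p\Delta$ by (M3). By the Johnson--Lindenstrauss lemma \cite{JL}, $f_0(\Omega)$ embeds with distortion at most $2$ in $\R^n$, where $n=O(\log|\Omega|)\le2^{r^{O(1)}}$. Rescaling by an absolute constant gives $f$.
\end{proof}

\section{A Cycle That Needs Many Triangles}\label{sec:cycle}

Form the cube complex with vertex set $\Omega$ and a cube $p\Gamma_J$ for each $p\in\Omega$ and each simplex $J$ of $L$. By Theorem~\ref{thm:config}(a) every vertex link is $L$, so each square lies in exactly two $3$-cubes. Orient the $3$-cubes arbitrarily and let $U_0$ be their sum. Then $\partial U_0=2T_0$ for an integral $2$-cycle $T_0$.

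Triangulate the complex without new vertices, for instance by the pulling triangulation for an ordering of $\Omega$. Extend $f$ affinely over the simplices, and let $U$ and $T$ be the images of $U_0$ and $T_0$. Then $\partial U=2T$, the support of $T$ is within $CK^{-1/2}$ of $f(\Omega)$, and
\begin{equation}\label{eq:massU}
\mass(U)\le C|\Omega|K^{-3/2}.
\end{equation}

Let $\cR$ be the simplicial complex on $\Omega$ whose simplices are the sets with $f$-image of diameter at most $3$. It contains the triangulated cube complex, but also far larger simplices. The next lemma shows that these do not help to simplify $T_0$.

\begin{lemma}\label{lem:many}
Every $2$-cycle of $\cR$ homologous to $T_0$ contains at least $|\Omega|/7$ triangles.
\end{lemma}
\begin{proof}
Let $\omega$ be a cocycle representing the nonzero class of $H^1(L;\Z_2)$. For each unordered pair of vertices $s,t$ of $L$, fix a shortest edge path between them and let $\omega(s,t)$ be the value of $\omega$ on it. Choose a vertex in each simplex of $L$, and let $v_g(x)$ be the vertex chosen in $\dir_g(x)$. For $g,x,y,z\in\Gamma$ define
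\[
\eta_g(x,y)=\omega(v_g(x),v_g(y)),\qquad \kappa_g(x,y,z)=\eta_g(x,y)+\eta_g(y,z)+\eta_g(z,x),
\]
with $\eta_g(x,y)=0$ if $g\in\{x,y\}$. Each $\kappa_g$ is a symmetric $\Z_2$-valued cocycle, and the family is invariant under left translation.

\begin{claim}\label{claim:seven}
For any $x,y,z$, at most seven elements $g$ have $\kappa_g(x,y,z)\ne0$.
\end{claim}
\begin{subproof}
Say that $g$ \emph{splits} $x$ from $y$ if $\dir_g(x)$ and $\dir_g(y)$ are at distance at least $2$ in $L$. In that case,
\begin{equation}\label{eq:split}
\text{a half-space containing $x$ but not $g$ is disjoint from one containing $y$ but not $g$.}
\end{equation}
Indeed, for a common point $q$, the simplex $\dir_g(q)$ would meet both $\dir_g(x)$ and $\dir_g(y)$ by (G3).

Suppose $\kappa_g(x,y,z)\ne0$ and $g$ is not $x$, $y$, $z$ or their median. By (G2), two of the three simplices meet, say $\dir_g(y)$ and $\dir_g(z)$. These two are not equal, or $\kappa_g(x,y,z)$ would vanish. If $\dir_g(x)$ were within distance $1$ of either, then $\kappa_g(x,y,z)$ would be the value of $\omega$ on a loop of length at most $3+2+5=10$, which is zero. So $g$ splits $x$ from both $y$ and $z$, and $\dir_g(y)\ne\dir_g(z)$. It suffices to show that at most one $g$ has these properties.

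Suppose $g\ne g'$ both have them. Take a wall separating $g$ from $g'$, and let $H$ be its side containing $x$. After exchanging the names, $g\in H$ and $g'\notin H$. Let $s\in\dir_g(y)$, and let $H_s$ be the half-space containing $gs$ but not $g$. It contains $y$ and not $x$.

If $g'\notin H_s$, then $H$ and $H_s$ are disjoint by \eqref{eq:split} for $g'$. The wall of $H$ then crosses the edge from $g$ to $gs$, so $H_s$ is the complement of $H$ and contains $g'$, a contradiction. Hence $g'\in H_s$. If $z\notin H_s$, the complement of $H_s$ contains $x$ and $z$ but not $g'$, contrary to \eqref{eq:split}. So $s\in\dir_g(z)$. By symmetry $\dir_g(y)=\dir_g(z)$, a contradiction.
\end{subproof}

By Theorem~\ref{thm:config}(c), the vertices of a simplex of $\cR$ can be written $p\gamma_0,p\gamma_1,\dots$, where $p$ is one of them and $\gamma_i\in\Delta$. By part (a) of that theorem, a different choice of $p$ only translates the $\gamma_i$ on the left. So for $q\in\Omega$ the formula
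\[
\kappa_q(p\gamma_0,p\gamma_1,p\gamma_2)=\sum_{g:\ pg=q}\kappa_g(\gamma_0,\gamma_1,\gamma_2)
\]
defines a cocycle on $\cR$. By Claim~\ref{claim:seven}, at most seven of these cocycles are nonzero on any one triangle.

\begin{claim}
We have $\kappa_q(T_0)=1$ for every $q\in\Omega$.
\end{claim}
\begin{subproof}
The value of $\kappa_g$ on a triangulated square of $\Gamma$ is the sum of $\eta_g$ over its four sides. If $g$ is not a vertex of the square, then by (G3) this is the value of $\omega$ on a loop of length at most $8$, hence zero. If the square is $g,gs,gst,gt$, the value is $\omega(s,t)$.

Therefore $\kappa_q(T_0)=\omega(\beta)$, where $\beta$ is the link of $T_0$ at $q$. Now $2\beta=\partial\zeta$, where $\zeta$ is the sum of all triangles of $L$ with some orientations. If $\beta=\partial\zeta'$ over $\Z$, then $\zeta-2\zeta'$ would be a nonzero integral $2$-cycle in the projective plane. So $\beta$ represents the nonzero element of $H_1(L;\Z)=\Z_2$, and $\omega(\beta)=1$.
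\end{subproof}

A cycle homologous to $T_0$ thus has, for each $q$, a triangle on which $\kappa_q$ is nonzero. Each triangle serves at most seven values of $q$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{A Randomized Simplicial Deformation}

Let $(e_p)_{p\in\Omega}$ be independent exponential variables of mean $1$. The \emph{label} of a nonnegative unit vector $\psi\in\ell_2(\Omega)$ is the $p$ minimizing $e_p/\psi_p^2$, with ties broken by a fixed order.

\begin{lemma}\label{lem:clocks}
The probability that $\psi,\psi',\psi''$ have three different labels is at most $320\,\|\psi-\psi'\|\,\|\psi-\psi''\|$.
\end{lemma}
\begin{proof}
The label of $\psi$ is $p$ with probability $\psi_p^2$, and the minimum $\theta$ is an independent exponential variable of mean $1$. Given $p$ and $\theta$, the variables $e_q-\theta\psi_q^2$ for $q\ne p$ are independent exponentials of mean $1$. Condition on $p$ and $\theta$, put
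\[
\alpha'_p=\|\psi-\psi'\|+|\psi_p-\psi'_p|/\psi_p,
\]
and define $\alpha''_p$ likewise.

Suppose $\psi_p'^2\ge\psi_p^2/2$. For $q\ne p$ to be the label of $\psi'$, we need $e_q/\psi_q'^2\le e_p/\psi_p'^2$. This event depends only on $e_q$, and its probability is at most $\theta(\psi_q'^2\psi_p^2/\psi_p'^2-\psi_q^2)_+$. The sum of these bounds over $q$ is at most
\[
\theta\Big(\sum_q|\psi_q'^2-\psi_q^2|+(\psi_p^2/\psi_p'^2-1)_+\Big)\le4\theta\alpha'_p .
\]
If instead $\psi_p'^2<\psi_p^2/2$, then $1\le4\alpha'_p$. The same alternatives hold for $\psi''$, and the events for distinct $q$ are independent. So in all cases the conditional probability of three different labels is at most $16(1+\theta)^2\alpha'_p\alpha''_p$. Finally, $\mathbb E(1+\theta)^2=5$, and the Cauchy--Schwarz inequality gives $\sum_p\psi_p^2\alpha'_p\alpha''_p\le4\|\psi-\psi'\|\|\psi-\psi''\|$.
\end{proof}

Let $\mathcal O=\{x\in\R^n\mid\dist(x,f(\Omega))<1/2\}$, and let $\mu=\lceil\log|\Delta|\rceil+6=O(K\log K)$. For $x\in\mathcal O$ put
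\[
v_p(x)=(1-|x-f(p)|^2)_+,\qquad Z(x)=\sum_p v_p(x)^\mu,\qquad \psi_p(x)=\sqrt{v_p(x)^\mu/Z(x)} .
\]
Then $\psi$ is a $C^1$ map from $\mathcal O$ to the unit sphere of $\ell_2(\Omega)$. For a rectifiable current $\Sigma$, write $|\nabla^\Sigma\psi|^2=\sum_p|\nabla^\Sigma\psi_p|^2$, where $\nabla^\Sigma$ is the tangential gradient.

\begin{lemma}\label{lem:energy}
If $\Sigma$ is an integral $2$-cycle homologous to $T$ in $\mathcal O$, then
\[
\int|\nabla^\Sigma\psi|^2\,d\|\Sigma\|\ge c|\Omega|.
\]
\end{lemma}
\begin{proof}
By the approximation and deformation theorems \cite[4.2.20, 4.2.9]{Fe}, $\Sigma$ is a weak limit of integral polyhedral cycles that are homologous to it in $\mathcal O$, lie in one compact subset of $\mathcal O$, and have masses tending to $\mass(\Sigma)$. The integrand is a continuous function of the point and the tangent plane, so the integrals converge by Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. We may therefore assume that $\Sigma$ is a chain on a simplicial complex in $\mathcal O$. Since integral currents compute the singular homology of $\mathcal O$ \cite{FF}, it is homologous to $T$ as a singular cycle.

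Label $x\in\mathcal O$ by the label $p$ of $\psi(x)$, so that $|x-f(p)|<1$. Labelling vertices gives a chain map from singular simplices in $\mathcal O$ of diameter at most $1$ to the chains of $\cR$. On the triangulated cube complex, the map sending $p$ to the label of $f(p)$ is contiguous to the inclusion in $\cR$. Hence the class of $T$ goes to that of $T_0$. By Lemma~\ref{lem:many}, every fine subdivision of $\Sigma$ has at least $|\Omega|/7$ triangles whose vertices have three different labels, whatever the values of the $e_p$.

Cut each face of $\Sigma$ by a square grid of mesh $\varepsilon$, and cut each whole square into two right triangles. Complete this to a subdivision using $O_\Sigma(1/\varepsilon)$ further triangles of diameter $O(\varepsilon)$. Apply Lemma~\ref{lem:clocks} to each triangle, taking the right angle as first vertex in the right triangles. The expected number of triangles with three labels is at most $C\int|\nabla^\Sigma\psi|^2d\|\Sigma\|+o(1)$ as $\varepsilon\to0$.
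\end{proof}

\subsection{Bounding the Filling Volume}

The pointwise bound $|\nabla\psi|^2=O(\mu^2)$ is too weak for us. On a mass minimizer we can integrate by parts and save a factor of $\mu$.

\begin{theorem}\label{thm:fill}
The cycle $T$ of Section~\ref{sec:cycle} satisfies $\FV(T)\ge c|\Omega|/(K\log K)$.
\end{theorem}
\begin{proof}
Let $V$ be a mass minimizing integral $3$-current with $\partial V=T$, and put $\rho(x)=\dist(x,f(\Omega))$. Mollifying a Lipschitz function of $\rho$ gives a smooth function $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le C$, equal to $1$ on $\{1/4\le\rho\le1/3\}$ and compactly supported in $\{1/10<\rho<1/2\}$. Its support misses $\spt T$.

\begin{claim}\label{claim:dirichlet}
We have $\int\chi|\nabla^V\psi|^2\,d\|V\|\le C\mu\mass(V)$.
\end{claim}
\begin{subproof}
Fix $x\in\mathcal O$. All sums below are over those $p$ with $v_p(x)>0$. By Theorem~\ref{thm:config}(c) there are at most $|\Delta|\le e^\mu$ of them. Also $Z\ge(3/4)^\mu$. Hence $\sum\psi_p^2v_p^{-\mu}\le(4e/3)^\mu$, and Jensen's inequality gives
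\begin{equation}\label{eq:jensen}
\sum\psi_p^2v_p^{-2}\le(4e/3)^2<14 .
\end{equation}
We have $|\nabla\log v_p|\le2v_p^{-2}$, so $|\nabla\log Z|\le28\mu$. On a $3$-plane tangent to $V$,
\[
-\operatorname{div}_V\nabla\log v_p=\frac6{v_p}+\frac{|\nabla^Vv_p|^2}{v_p^2}\le\frac{10}{v_p^2}.
\]
Differentiating $Z$ twice gives
\[
\operatorname{div}_V\nabla\log Z=\mu\sum\psi_p^2\operatorname{div}_V\nabla\log v_p+\sum\psi_p^2\,|\mu\nabla^V\log v_p-\nabla^V\log Z|^2 .
\]
The last sum equals $4|\nabla^V\psi|^2$. By \eqref{eq:jensen},
\[
4|\nabla^V\psi|^2\le\operatorname{div}_V\nabla\log Z+140\mu .
\]
The $C^1$ vector field $\chi\nabla\log Z$ vanishes near $\spt T$, so the first variation of the mass of $V$ along it is zero. Therefore
\[
\int\chi\operatorname{div}_V\nabla\log Z\,d\|V\|=-\int\nabla^V\chi\cdot\nabla\log Z\,d\|V\|\le C\mu\mass(V),
\]
and the claim follows.
\end{subproof}

For almost every $t\in(1/4,1/3)$, the slice of $V$ by $\rho$ at $t$ is an integral cycle whose tangent planes lie in those of $V$ \cite[4.3]{Fe}. With the appropriate sign, this cycle $\Sigma_t$ is homologous to $T$ through the part of $V$ in $\{\rho\le t\}\subset\mathcal O$. Lemma~\ref{lem:energy}, the coarea formula and Claim~\ref{claim:dirichlet} give
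\[
\frac{c|\Omega|}{12}\le\int_{1/4}^{1/3}\!\int|\nabla^{\Sigma_t}\psi|^2\,d\|\Sigma_t\|\,dt\le\int\chi|\nabla^V\psi|^2\,d\|V\|\le C\mu\mass(V).\qedhere
\]
\end{proof}

\subsection{Proof of the Main Theorem}

We use one elementary observation twice. If $T$ is an integral cycle of positive dimension whose support has diameter at most $1/\lambda$, then
\begin{equation}\label{eq:cone}
\F^{\Z}_\lambda(T)=\lambda\FV(T).
\end{equation}
The inequality $\le$ is immediate. For the other, project an integral decomposition $T=X+\partial S$ onto the convex hull of $\spt T$, which does not increase mass. The cycle $X$ then bounds a cone of mass at most $\mass(X)/\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:massU} and Theorem~\ref{thm:fill}, for all large $r$ we have a $2$-cycle $T\ne0$ and a chain $U$ with $\partial U=2T$ and
\[
\FV(T)\ge \frac{c\sqrt K}{\log K}\,\mass(U)\ge 5\cdot2^{r/3}\mass(U).
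\]
They lie in a Euclidean space of dimension at most $2^{r^{C_0}}$, for an absolute constant $C_0$. Put $N=n-d+1$ and $r=\lfloor(\log_2N)^{1/C_0}\rfloor$. We may regard $T$ and $U$ as chains in $\R^N$ or in $\R^n$, since orthogonal projection shows that extra coordinates do not change $\FV$. With $\alpha=1/(2C_0)$ and $n_0$ large, $2^{r/3}\ge\exp((\log(n-d))^\alpha)$. This settles $d=2$.

For $d>2$, scale so that $\spt T$ has diameter at most $1$. Let $Q$ be the boundary of $[0,\ell]^{d-2}\times[0,1]$, so that $\mass(Q)=(2+o(1))\ell^{d-2}$ as $\ell\to\infty$. In $\R^N\times\R^{d-1}=\R^n$ we have $\partial(U\times Q)=2\,T\times Q$.

Let $V$ be an integral filling of $T\times Q$. For almost every $y\in(0,\ell)^{d-2}$, its slice $V_y$ is an integral $3$-current in $\R^N\times\R$ with boundary $\pm(T\times\{1\}-T\times\{0\})$. Slice $V_y$ at a height in $(0,1)$ where the slice has mass at most $\mass(V_y)$. Projecting this slice and the part of $V_y$ below it to $\R^N$ shows that $\F_1^{\Z}(T)\le2\mass(V_y)$. By \eqref{eq:cone} and integration over $y$, we get $\mass(V)\ge\ell^{d-2}\FV(T)/2$. For large $\ell$, it follows that $\FV(T\times Q)\ge2^{r/3}\mass(U\times Q)$.
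\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Scale $T$ and $U$ so that \eqref{eq:cone} applies. The decomposition $T=\partial(U/2)$ has cost $\lambda\mass(U)/2$. This bounds both $\F_\lambda(T)$ and the value of the linear relaxation on any complex carrying $U$. The value of the integer program is at least $\F_\lambda^{\Z}(T)=\lambda\FV(T)$.
\end{proof}

\section{Discussion}

For the $2$-cycles constructed here, Theorem~\ref{thm:fill} is sharp up to the factor $\log K$. They have mass $O(|\Omega|/K)$ and bounded diameter, so a cone fills them with volume $O(|\Omega|/K)$. No integral filling does much better than the cone, although a half-integral filling is smaller by a factor of nearly $\sqrt K$.

We have not determined the true growth of the gap in $n$, and we have made no attempt to optimize $\alpha$. The dimension is quasi-polynomial in $K$, rather than polynomial, mainly because the recording covers store all moments of degree $r^{O(1)}$. Does the gap for $2$-cycles grow like a power of $n$? The argument also says nothing about curves, since Lemma~\ref{lem:many} uses cocycles of degree two. Finally, our result concerns one particular relaxation. It would be useful to know whether a stronger efficient relaxation approximates the integral flat norm well in high dimensions.

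\end{document}
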